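\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}

\title{Adversarial Weakening of Networks: Recurrence and Transience\\ When No Edge Loses More Than Half Its Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much control an adversary gains over a random walk by weakening the edges of a network on a schedule fixed in advance. Amir, Benjamini, Gurel-Gurevich and Kozma conjectured that bounded monotone changes of this kind cannot turn a recurrent walk into a transient one, or the reverse. Li and Park recently proved the conjecture for increasing weights and showed that, for decreasing weights, it fails in general. We prove that for decreasing weights it holds on $\Z^d$, and on every vertex-transitive graph, provided that the weights lie between two positive constants and no edge loses more than half of its initial weight. In particular, every monotone schedule on $\Z^2$ with weights in $[1,2]$ gives a recurrent walk, although an adversary who watches the walk can make it transient with weights in the same range.

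The proof has parallels with the spectral approach to adversarial opinion dynamics of Gaitonde, Kleinberg and Tardos. We let the walk run on the changing network, measure disagreement on a fixed one, and combine the Friedkin-Johnsen quadratic forms at all coupling strengths. The resulting estimate reduces to an inequality for a single edge, which produces the constant $2$. It also gives a time-averaged heat kernel bound, and transience on every network with a Sobolev inequality of dimension greater than two, for schedules that need not be monotone.
\end{abstract}

\section{Introduction}

Repeated averaging is the basic mechanism in models of opinion formation such as those of DeGroot \cite{degroot} and of Friedkin and Johnsen \cite{fj}. The influence of one node on another in these models is described by a random walk on the underlying weighted network. On an infinite network, the first question about this walk is its \emph{type}: whether it keeps returning to each node (recurrence) or eventually leaves every node for good (transience). When the weights are fixed, the type is very robust. Multiplying each weight by its own bounded factor does not change it.

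This robustness can disappear when the weights change during the walk. Amir, Benjamini, Gurel-Gurevich and Kozma \cite{abgk} showed that an adversary who observes a walk on $\Z^2$ can make it transient just by raising some weights from $1$ to $2$. An adversary who cannot observe the walk can also change its type, if the weights are allowed to oscillate. They conjectured that an adversary who is both \emph{oblivious} and \emph{monotone} has no such power \cite[Conjecture 7.1]{abgk}.\\

\textbf{Oblivious Adversaries and Decreasing Weights.}
The conjecture has two statements for increasing weights and two for decreasing weights. The latter are as follows.
\begin{enumerate}
\item If the weights decrease and stay above those of a transient network, then the walk is transient.
\item If the weights decrease from those of a recurrent network and stay above a constant multiple of their initial values, then the walk is recurrent.
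\end{enumerate}
Li and Park \cite{lipark} proved the increasing statements and gave counterexamples to both decreasing statements. Any positive result for decreasing weights therefore needs further hypotheses, and the natural place to look for one is the setting of the original example. \emph{Can an oblivious adversary change the type of the walk on $\Z^d$ by lowering weights within the interval $[1,2]$?}

The difficulty is that the usual energies are no longer monotone. When the edges at a node are weakened, the probability at that node becomes larger relative to its degree. Each edge can be weakened only by a bounded amount, but the walk keeps reaching fresh edges. If a different edge is halved at every step, the standard $\ell^2$ estimate loses a constant factor at every step.

\subsection{Our Results}

\textbf{Recurrence and Transience.} We show that the answer is no in every dimension. More generally, take any infinite vertex-transitive graph and any deterministic decreasing weights that lie between two positive constants, with each edge keeping at least half of its initial weight. Then the walk has the same type as simple random walk (Corollary \ref{cor:main}). There is no restriction on when, how often, or in what spatial pattern the edges are weakened. Together with \cite{lipark}, this proves all four statements of the conjecture for weights in $[1,2]$ on vertex-transitive graphs. We make no claim about losses of more than one half.\\

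\textbf{Spreading of the Walk.} The main estimate, Theorem \ref{thm:spread}, needs neither transitivity nor monotonicity. Suppose that the initial network satisfies a $d$-dimensional Nash inequality, that the decreases of each edge add up to at most half of its initial weight, and that its increases add up to a bounded multiple of that weight. We show that, on average over the times in $[T,2T)$, the squared $\ell^2$ norm of the density of the walk is $O(T^{-d/2})$, with exponential decay beyond distance $\sqrt T$. Transience follows on every network with a Sobolev inequality of dimension $d>2$ (Theorem \ref{thm:transient}).\\

\textbf{A Quadratic Form for Each Edge.} Our argument has parallels with the work of Gaitonde, Kleinberg and Tardos \cite{gkt} on adversaries who seed discord in the Friedkin-Johnsen model. They express the adversary's power as a quadratic form, and they allow the dynamics and the measurement of disagreement to use different graphs. They also show that no single part of the spectrum is decisive: as the coupling $\tau$ in the operator $I+\tau L$ varies, each nontrivial eigenspace of the Laplacian $L$ takes its turn.

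Our adversary perturbs edges rather than opinions, but it too can act at any scale. We decompose the evolution into time frequencies, and measure the component at frequency about $1/\tau$ with the Friedkin-Johnsen form of the \emph{initial} network at coupling $\tau$. To control all these forms at once, we pair the evolution equation with a half-order time integral of its solution. The pairing splits into one-dimensional forms, two for each edge. Each of them is positive as long as its edge loses at most half of its weight.

\subsection{Related Work}

The conjecture was proved in \cite{abgk} on the line, and partly on trees, even for adaptive adversaries. Dembo, Huang and Sidoravicius \cite{dhs} raised closely related questions for growing graphs. The closest work to ours is that of Li and Park \cite{lipark} described above; see also Moumeni \cite{moumeni} for increasing weights and growing domains. We use \cite{lipark} only for the increasing case of the last sentence of Corollary \ref{cor:main}.

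A remark in \cite{abgk}, credited to Morris, suggests that an isoperimetric inequality should force transience for bounded monotone schedules. Dembo, Huang, Morris and Peres \cite{dhmp} proved this for lazy walks whose weighted degrees are effectively non-decreasing. Dembo, Huang and Zheng \cite{dhz} obtained Gaussian estimates when the degrees increase. Neither covers the schedule above in which a new edge is halved at every step. Park \cite{park}, and Park and Ray as described in \cite{moumeni}, treat general graphs and adaptive schedules under summability assumptions on the changes. We allow every edge of the graph to change by a factor of $2$. Huang and Kumagai \cite{hk} showed that uniform upper and lower bounds on the weights do not by themselves give Gaussian estimates. To our knowledge, the results here are the first to determine the type on $\Z^d$, $d\ge2$, for all decreasing schedules within a fixed ratio greater than $1$.

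Several of our tools come from the theory of parabolic equations. Coercivity by way of half-order time derivatives goes back to Kaplan \cite{kaplan}, and Dier and Zacher \cite{dz} use fractional time derivatives to handle time-dependent coefficients. We also use Nash's interpolation argument \cite{nash}, Davies' exponential weights \cite{davies}, and Moser's logarithmic estimate \cite{moser}. The new ingredients are the reduction of the discrete-time walk to single edges and the weighted inequality of Lemma \ref{lem:edge}.

\section{Preliminaries}

\textbf{Notation and Background.}
Throughout, $G=(V,E)$ is an infinite, connected, locally finite simple graph, with graph distance $\rho$ and balls $B(x,R)$. A \emph{schedule} is a deterministic sequence of weights $c_t:E\to(0,\infty)$, $t\ge0$. We set $c_t=c_0$ for $t<0$ and write $D_t(x)=\sum_y c_t(x,y)$ for the weighted degree. A sum over $(x,y)$ runs over \emph{ordered} pairs of adjacent vertices. We write $X\lesssim Y$ when $X\le CY$ for a constant $C$, whose dependence is specified in each section.

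Functions on $V$ are measured in the initial network:
\[
\|f\|_p^p=\sum_x D_0(x)|f(x)|^p,\qquad \EE(f)=\sum_{\{x,y\}\in E}c_0(x,y)(f(x)-f(y))^2 .
\]
Thus $\EE(f)=f^TLf$ is the disagreement of $f$, where $L$ is the Laplacian of $c_0$. The expression $\|f\|_2^2+\tau\EE(f)=f^T(D_0+\tau L)f$ is the degree-normalized Friedkin-Johnsen form at coupling $\tau$.

The network $c_0$ satisfies the \emph{Nash inequality} of dimension $d>0$ if
\begin{equation}\label{eq:nash}
\|f\|_2^2\le \tau\EE(f)+C_N\tau^{-d/2}\|f\|_1^2\qquad\text{for all }\tau>0
\end{equation}
and all finitely supported $f$. It satisfies the \emph{Sobolev inequality} of dimension $d>2$ if
\begin{equation}\label{eq:sobolev}
\|f\|_{2d/(d-2)}^2\le C_S\,\EE(f)
\end{equation}
for all such $f$. By the inequalities of H\"older and Young, (\ref{eq:sobolev}) implies (\ref{eq:nash}). Taking $\tau=1/2$ and $f=\one_{\{x\}}$ in (\ref{eq:nash}) shows that $D_0$ is bounded away from zero. Hence $\|f\|_2\lesssim\|f\|_1$. As $\EE(f)\le2\|f\|_2^2$, both inequalities extend to all $f$ with $\|f\|_1<\infty$.

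We use the following standard facts, which are classical for $\Z^d$. See \cite[Sections 4 and 5]{woess} for the dichotomy, and \cite{csc} for invariance under quasi-isometries.

\begin{fact}\label{fact}
Let $G$ be vertex-transitive and let $1\le c_0\le K$. The constants below depend only on $G$ and $K$.
\begin{enumerate}
\item If simple random walk on $G$ is transient, then (\ref{eq:sobolev}) holds with $d=3$.
\item Otherwise $G$ is quasi-isometric to $\Z^d$ with $d\in\{1,2\}$. Then (\ref{eq:nash}) holds with this $d$, and for $R\ge1$, $o\in V$ and $v:V\to\mathbb{R}$ we have $|B(o,R)|\le C_PR^d$ and
\begin{equation}\label{eq:poincare}
\sum_{x,x'\in B(o,R)}|v(x)-v(x')|\le C_PR^{d+1}\sum_{\substack{\{x,y\}\in E\\ x,y\in B(o,C_PR)}}|v(x)-v(y)|.
\end{equation}
\end{enumerate}
\end{fact}

\noindent\textbf{Walks in a Changing Network.}
The walk starts at a vertex $X_0=x_0$ and moves according to $\PP(X_{t+1}=y\mid X_t=x)=c_t(x,y)/D_t(x)$. It is \emph{recurrent} if almost surely it visits every vertex infinitely often, and \emph{transient} if almost surely it visits every vertex finitely often. Its density $h_t(x)=\PP(X_t=x)/D_t(x)$ satisfies
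\begin{equation}\label{eq:forward}
D_{t+1}(y)h_{t+1}(y)=\sum_x c_t(x,y)h_t(x).
\end{equation}

\begin{defn}
A positive sequence $(a_t)_{t\in\Z}$, constant for $t\le0$, is \emph{$\Lambda$-admissible} if
\[
\sum_t(a_t-a_{t+1})_+\le a_0/2\qquad\text{and}\qquad\sum_t(a_{t+1}-a_t)_+\le\Lambda a_0 .
\]
A schedule is $\Lambda$-admissible if $(c_t(e))_t$ is $\Lambda$-admissible for every edge $e$.
\end{defn}

For such a schedule, $c_0/2\le c_t\le(1+\Lambda)c_0$, and so $\|h_t\|_1\le2$. A non-increasing schedule is admissible exactly when $c_t\ge c_0/2$ for all $t$.

\section{A Quadratic Form for a Single Edge}\label{sec:edge}

We begin with an inequality for sequences indexed by time, which involves no graph. All constants in this section are absolute.

For sequences in $\ell^2(\Z)$, write $\langle u,v\rangle=\sum_t\overline{u_t}v_t$, $|u|^2=\langle u,u\rangle$, and $\hat u(\omega)=\sum_tu_te^{-i\omega t}$. Let $S$ be the shift $(Su)_t=u_{t+1}$, whose Fourier multiplier is $z=e^{i\omega}$. Fix $T\ge2$ and put
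\[
r=1-\frac1T,\qquad \zeta=\frac{1-rz}{1+rz},\qquad A_\sigma=\Big(\frac{1-rS}{1+rS}\Big)^{\sigma}\quad(0<\sigma<1),
\]
with principal branches. On the closed unit disc, $\operatorname{Re}\zeta>0$ and $1/(2T)\le|\zeta|\le2T$. The operator $A_\sigma$ has multiplier $\zeta^\sigma$ and is a power series in $S$ with real, absolutely summable coefficients. In particular, $(A_\sigma u)_t$ depends only on $u_t,u_{t+1},\dots$. Define
\[
w(\omega)=T^{-1/4}\big(|\zeta|^{1/4}+|\zeta|^{3/4}\big),\qquad |u|_*^2=\int_{-\pi}^{\pi}w\,|\hat u|^2\,\frac{d\omega}{2\pi}.
\]
The bounds on $|\zeta|$ give $T^{-1/2}\lesssim w\lesssim|\zeta|^{1/2}$. Hence
\begin{equation}\label{eq:l2star}
|u|^2\lesssim T^{1/2}|u|_*^2 .
\end{equation}

\begin{lem}\label{lem:edge}
If $a$ is $\Lambda$-admissible, then for every real $u\in\ell^2(\Z)$,
\[
\langle au,A_{1/2}u\rangle\gtrsim a_0|u|_*^2\qquad\text{and}\qquad |au|_*\lesssim(1+\Lambda)a_0|u|_* .
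\]
\end{lem}

\begin{proof}
We first treat a single step in the weight. Fix $s\in\Z$, and write $u=u^-+u^+$ with $u^-=u\one_{\{t\le s\}}$. For $\sigma\in\{\frac14,\frac12,\frac34\}$, put $\vartheta=\sigma\pi/2$ and
\[
p_\sigma=\langle u^-,A_\sigma u^-\rangle,\qquad q_\sigma=\langle u^+,A_\sigma u^+\rangle,\qquad b_\sigma=\langle u^-,A_\sigma u^+\rangle .
\]
These numbers are real. The fourth term $\langle u^+,A_\sigma u^-\rangle$ vanishes, because $A_\sigma$ looks only into the future. Since $\operatorname{Re}\zeta^\sigma\ge|\zeta|^\sigma\cos\vartheta$, we have $p_\sigma,q_\sigma\ge0$ and
\begin{equation}\label{eq:pq}
|u^-|_*^2+|u^+|_*^2\lesssim T^{-1/4}\sum_{\sigma\in\{1/4,3/4\}}(p_\sigma+q_\sigma).
\end{equation}

Let $\beta(\omega)=\frac\pi2+\arg\zeta\in(0,\pi)$. For complex $v\in\ell^2(\Z)$, define
\[
Q_\sigma(v)=\operatorname{Im}\big(e^{i\vartheta}\langle v,A_\sigma v\rangle\big)=\int_{-\pi}^\pi|\zeta|^\sigma\sin(\sigma\beta)\,|\hat v|^2\,\frac{d\omega}{2\pi}\ \ge\ 0 .
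\]
For $\alpha\in\mathbb{C}$, expanding the inner product gives
\begin{equation}\label{eq:Q}
Q_\sigma(\alpha u^-+u^+)=(|\alpha|^2p_\sigma+q_\sigma)\sin\vartheta+b_\sigma\operatorname{Im}(e^{i\vartheta}\bar\alpha).
\end{equation}
This is nonnegative for every $\alpha$. Optimizing over the argument and modulus of $\alpha$ yields
\begin{equation}\label{eq:b}
|b_\sigma|\le2\sin\vartheta\,\sqrt{p_\sigma q_\sigma}.
\end{equation}
Consequently $(1-\sin\vartheta)(p_\sigma+q_\sigma)\le p_\sigma+q_\sigma+b_\sigma=\langle u,A_\sigma u\rangle\le\int|\zeta|^\sigma|\hat u|^2\frac{d\omega}{2\pi}$. With (\ref{eq:pq}), this gives $|u^+|_*\lesssim|u|_*$. The second assertion of the lemma follows from the identity $au=a_0u+\sum_s(a_{s+1}-a_s)u\one_{\{t>s\}}$.

Now take $v=(1-i)u^-+u^+$, so that (\ref{eq:Q}) reads
\[
Q_\sigma(v)=(2p_\sigma+q_\sigma)\sin\vartheta+(\sin\vartheta+\cos\vartheta)\,b_\sigma .
\]
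For $\sigma=\frac12$, this is exactly the form belonging to a weight that drops from $2$ to $1$:
\[
\sqrt2\,Q_{1/2}(v)=2p_{1/2}+2b_{1/2}+q_{1/2}=\big\langle(2-\one_{\{t>s\}})u,\,A_{1/2}u\big\rangle .
\]
For $\sigma\in\{\frac14,\frac34\}$ we have $\sin\vartheta+\cos\vartheta=\sqrt2\cos\frac\pi8$. Then (\ref{eq:b}) and $2\sqrt{2p_\sigma q_\sigma}\le2p_\sigma+q_\sigma$ give
\[
Q_\sigma(v)\ge\big(1-\cos\tfrac\pi8\big)(2p_\sigma+q_\sigma)\sin\vartheta .
\]
For these two values of $\sigma$ we also have $\sin(\sigma\beta)\le\beta\le\pi\sin(\beta/2)$ and $|\zeta|^\sigma\le(2T)^{1/4}|\zeta|^{1/2}$. Hence $Q_\sigma(v)\lesssim T^{1/4}Q_{1/2}(v)$. Combining the last three observations with (\ref{eq:pq}),
\begin{equation}\label{eq:step}
\big\langle(2-\one_{\{t>s\}})u,\,A_{1/2}u\big\rangle\gtrsim|u^-|_*^2+|u^+|_*^2\ge\tfrac12|u|_*^2 .
\end{equation}

Two other weights are easier. For the constant weight, $\langle u,A_{1/2}u\rangle\gtrsim|u|_*^2$, since $\operatorname{Re}\zeta^{1/2}\gtrsim|\zeta|^{1/2}\gtrsim w$. For an upward step, $\langle\one_{\{t>s\}}u,A_{1/2}u\rangle=q_{1/2}\ge0$. Finally, let $\ell_s=(a_s-a_{s+1})_+$, $g_s=(a_{s+1}-a_s)_+$, and $\ell=\sum_s\ell_s\le a_0/2$. Then
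\[
a_t=(a_0-2\ell)+\sum_s\ell_s\,(2-\one_{\{t>s\}})+\sum_sg_s\one_{\{t>s\}} .
\]
All the coefficients are nonnegative. Those of the constant weight and the downward steps add up to $a_0-\ell\ge a_0/2$. The first assertion follows by linearity in $a$.
\end{proof}

\begin{remark}
By (\ref{eq:b}), the form of $A_\sigma$ stays nonnegative under a drop by a factor of $1/\sin^2(\sigma\pi/2)$. This factor tends to $1$ as $\sigma\to1$, the order of the ordinary time derivative, and it equals $2$ at $\sigma=\frac12$. The comparison with the orders $\frac14$ and $\frac34$ is what keeps a useful lower bound when the drop is exactly $2$.
\end{remark}

\section{Spreading Under Admissible Schedules}\label{sec:spread}

We now return to the network. In this section the schedule is $\Lambda$-admissible and $c_0$ satisfies (\ref{eq:nash}). Constants depend only on $\Lambda$, $d$ and $C_N$. In particular, $h_t(x)\lesssim1$ and $\|h_t\|_2\lesssim1$.

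\subsection{From Edges to the Network}

Let $T\ge2$ be a power of two, and let $I=[T/2,T)\cap\Z$. We localize the density in time by setting
\[
\eta_t=\frac1T\sum_{s\in I,\ s\le t}r^{t-s},\qquad H_t=\eta_th_t ,
\]
with $H_t=0$ for $t\le0$. Then $\eta_t-r\eta_{t-1}=\one_I(t)/T$ and $\sum_t\eta_t=T/2$. Since $r^T\ge1/4$, we have $\eta_t\ge1/32$ for $T\le t<2T$.

Given a function $U_t(x)$ and an ordered pair $(x,y)$ of adjacent vertices, we read $U$ along the path that moves back and forth across this edge:
\[
u^{xy}_t=\begin{cases}U_t(x)&t\text{ even},\\ U_t(y)&t\text{ odd},\end{cases}
\qquad\qquad \NN(U)=\sum_{(x,y)}c_0(x,y)\,|u^{xy}|_*^2 .
\]
Note that $\sum_{(x,y)}c_0(x,y)|u^{xy}|^2=\sum_t\|U_t\|_2^2$.

\begin{proposition}\label{prop:energy}
There is a constant $\theta_0\in(0,1]$ with the following property. Let $\psi:V\to\mathbb{R}$ be bounded, with $|\psi(x)-\psi(y)|\le\theta_0/\sqrt T$ on every edge, and let $U_t=e^\psi H_t$. Then
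\[
\sum_t\|U_t\|_2^2\ \lesssim\ T^{1/2}\NN(U)\ \lesssim\ \sum_{t\in I}\|e^\psi h_t\|_2^2 .
\]
\end{proposition}

\begin{proof}
The first inequality is (\ref{eq:l2star}). Also $\NN(U)<\infty$, because $w$ and $\psi$ are bounded and $\eta$ is summable. By (\ref{eq:forward}),
\[
D_t(y)H_t(y)-r\sum_xc_{t-1}(x,y)H_{t-1}(x)=\frac{\one_I(t)}{T}D_t(y)h_t(y).
\]
Multiply by a bounded function $W_t(y)$ and sum over $t$ and $y$. The sums converge absolutely, and we obtain
\begin{equation}\label{eq:weak}
\sum_t\sum_{(x,y)}c_t(x,y)H_t(x)\big[W_t(x)-rW_{t+1}(y)\big]=\frac1T\sum_{t\in I}\sum_xD_t(x)h_t(x)W_t(x).
\end{equation}
We choose $W=e^\psi MU$, where
\[
M=(1-r^2S^2)^{-1/2}
\]
acts on the time variable at each vertex. Its multiplier $m(\omega)$ satisfies $|m|^2\le T$. By Cauchy-Schwarz and the first inequality of the proposition, the right side of (\ref{eq:weak}) is at most a constant times
\begin{equation}\label{eq:rhs}
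T^{-1/2}\Big(\sum_{t\in I}\|e^\psi h_t\|_2^2\Big)^{1/2}\Big(\sum_t\|U_t\|_2^2\Big)^{1/2}
\lesssim T^{-1/4}\Big(\sum_{t\in I}\|e^\psi h_t\|_2^2\Big)^{1/2}\NN(U)^{1/2}.
\end{equation}

On the left side, group the terms of $(x,y)$ at even times with those of $(y,x)$ at odd times. Write $u=u^{xy}$, $a_t=c_t(x,y)$ and $\gamma=\psi(y)-\psi(x)$. Since $M$ involves only even shifts, this group equals
\[
\sum_ta_tu_t\big[(Mu)_t-re^{(-1)^t\gamma}(SMu)_t\big].
\]
Let $J$ denote multiplication by $(-1)^t$. As $(1-rS)M=A_{1/2}$, the group can be rewritten as
\begin{equation}\label{eq:group}
\langle au,A_{1/2}u\rangle-r(\cosh\gamma-1)\langle au,SMu\rangle-r\sinh\gamma\,\langle au,JSMu\rangle .
\end{equation}
The first term is $\gtrsim a_0|u|_*^2$ by Lemma \ref{lem:edge}. By (\ref{eq:l2star}), the second has absolute value $\lesssim\gamma^2a_0\sqrt T|u|^2\lesssim\gamma^2Ta_0|u|_*^2$.

For the third, let $Z=\max(|\zeta|,|\zeta|^{-1})\le2T$. The larger of the two numbers $|1\pm rz|$ is at least $1$, so $|m|^2\le Z$. Replacing $\omega$ by $\omega+\pi$ inverts $\zeta$, so $w(\omega)w(\omega+\pi)\ge T^{-1/2}Z^{1/2}$. Therefore
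\[
|m(\omega+\pi)|^2=|m(\omega)|^2\lesssim T\,w(\omega)w(\omega+\pi).
\]
Since $J$ shifts frequencies by $\pi$, Cauchy-Schwarz and Lemma \ref{lem:edge} give
\[
|\langle au,JSMu\rangle|\lesssim\sqrt T\,|au|_*|u|_*\lesssim\sqrt T\,a_0|u|_*^2 .
\]
As $|\gamma|\le\theta_0/\sqrt T$, a small enough $\theta_0$ makes (\ref{eq:group}) at least a constant times $a_0|u|_*^2$. Summing over $(x,y)$, the left side of (\ref{eq:weak}) is $\gtrsim\NN(U)$. Comparison with (\ref{eq:rhs}) completes the proof.
\end{proof}

\subsection{Disagreement at Every Scale}

The quantity $\NN$ has a direct meaning in terms of the initial network. For $|\omega|\le\pi/2$, let $H^0_\omega(x)$ and $H^1_\omega(x)$ be the sums of $H_t(x)e^{-i\omega t}$ over even and odd $t$ respectively, and put
\[
F_\omega=\big(|H^0_\omega|^2+|H^1_\omega|^2\big)^{1/2},\qquad \nu=\nu(\omega)=|\omega|+1/T .
\]
Note that $\|F_\omega\|_1\le\sum_t\|H_t\|_1\le T$. The next lemma says that $\NN$ controls the Friedkin-Johnsen form of $F_\omega$ at coupling $1/\nu$.

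\begin{lem}\label{lem:fj}
We have $\sum_t\|H_t\|_2^2=\frac1\pi\int_{-\pi/2}^{\pi/2}\|F_\omega\|_2^2\,d\omega$, and
\[
\int_{-\pi/2}^{\pi/2}\nu^{1/4}\Big(\|F_\omega\|_2^2+\frac1\nu\,\EE(F_\omega)\Big)d\omega\ \lesssim\ T^{1/4}\NN(H).
\]
\end{lem}

\begin{proof}
With $U=H$, we have $\hat u^{xy}(\omega)=H^0_\omega(x)+H^1_\omega(y)$ and $\hat u^{xy}(\omega+\pi)=H^0_\omega(x)-H^1_\omega(y)$. The parallelogram law gives
\[
\sum_{(x,y)}c_0(x,y)\big(|\hat u^{xy}(\omega)|^2+|\hat u^{xy}(\omega+\pi)|^2\big)=2\|F_\omega\|_2^2 ,
\]
and the first claim follows from Parseval's identity. The triangle inequality in $\mathbb{C}^2$, applied to $(H^0_\omega(x),H^1_\omega(x))$ and $(H^1_\omega(y),H^0_\omega(y))$, gives
\[
\EE(F_\omega)\le\sum_{(x,y)}c_0(x,y)\,|\hat u^{xy}(\omega+\pi)|^2 .
\]
For $|\omega|\le\pi/2$, both $|1-rz|$ and $|\zeta|$ are comparable to $\nu$. Hence $T^{1/4}w(\omega)\gtrsim\nu^{1/4}$ and $T^{1/4}w(\omega+\pi)\gtrsim\nu^{-3/4}\gtrsim\nu^{1/4}$. The second claim follows by integrating.
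\end{proof}

We can now show that the walk spreads as it would on a fixed network, once we average over time.

\begin{thm}\label{thm:spread}
Suppose the schedule is $\Lambda$-admissible and $c_0$ satisfies (\ref{eq:nash}). There are $C,\theta>0$, depending only on $\Lambda$, $d$ and $C_N$, such that for every starting vertex $x_0$ and every integer $T\ge1$,
\[
\frac1T\sum_{T\le t<2T}\big\|e^{\theta\rho(x_0,\cdot)/\sqrt T}\,h_t\big\|_2^2\le C\,T^{-d/2}.
\]
\end{thm}

\begin{proof}
It suffices to treat powers of two, at the cost of changing $C$ and $\theta$. Let
\[
y(T)=T^{d/2-1}\sum_{T\le t<2T}\|h_t\|_2^2,\qquad y^*(T)=T^{d/2-1}\sum_{T\le t<2T}\big\|e^{\theta_0\rho(x_0,\cdot)/\sqrt T}h_t\big\|_2^2 .
\]
Both are $\lesssim1$ at $T=1$.

Let $T\ge2$ and $0<\tau\le T$. If $|\omega|>1/\tau$, then $1\le(\tau\nu)^{1/4}$. If $|\omega|\le1/\tau$, then $\nu\le2/\tau$, and (\ref{eq:nash}) gives
\[
\|F_\omega\|_2^2\lesssim\tau^{1/4}\nu^{-3/4}\EE(F_\omega)+\tau^{-d/2}T^2 .
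\]
Integrating over both ranges and using Lemma \ref{lem:fj},
\[
\sum_t\|H_t\|_2^2\lesssim(\tau T)^{1/4}\NN(H)+\tau^{-1-d/2}T^2 .
\]
Take $\tau=\delta T$ and apply Proposition \ref{prop:energy} with $\psi=0$. This gives $y(T)\le C\delta^{1/4}y(T/2)+C\delta^{-1-d/2}$, with $C$ independent of $\delta\in(0,1]$. Choosing $\delta$ with $C\delta^{1/4}\le1/2$ shows that $y$ is bounded.

Next apply Proposition \ref{prop:energy} with $\psi=\theta_0\min(\rho(x_0,\cdot),n)/\sqrt T$, and let $n\to\infty$. The weight at scale $T$ is the weight at scale $T/2$ raised to the power $\kappa=1/\sqrt2$. H\"older's inequality therefore gives
\[
y^*(T)\lesssim T^{d/2-1}\sum_{t\in I}\big\|e^{\theta_0\rho(x_0,\cdot)/\sqrt T}h_t\big\|_2^2\lesssim y^*(T/2)^{\kappa}\,y(T/2)^{1-\kappa}\lesssim y^*(T/2)^\kappa .
\]
Since $\kappa<1$, the sequence $y^*$ is bounded as well.
\end{proof}

\section{Transience and Recurrence}

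We now deduce the type of the walk. Transience follows directly from the estimates above. Recurrence also needs a lower bound on the density, and this is where monotonicity is used.

\subsection{Transience}

\begin{thm}\label{thm:transient}
Suppose the schedule is $\Lambda$-admissible and $c_0$ satisfies the Sobolev inequality (\ref{eq:sobolev}) for some $d>2$. Then $\sum_t\PP(X_t=o)<\infty$ for every vertex $o$. In particular, the walk is transient.
\end{thm}

\begin{proof}
Constants here depend on $\Lambda$, $d$ and $C_S$. Let $T\ge2$ be a power of two. By (\ref{eq:sobolev}) and the lower bound on $D_0$, we have $F_\omega(o)^2\lesssim\EE(F_\omega)$. The sequence $r^{|t|}$ has Fourier transform $(1-r^2)/|1-rz|^2$. For $|\omega|\le\pi/2$, this is $\lesssim1/(T\nu^2)$ both at $\omega$ and at $\omega+\pi$. At these two frequencies, the transform of $t\mapsto H_t(o)$ has modulus at most $\sqrt2F_\omega(o)$. By Parseval's identity, Cauchy-Schwarz and Lemma \ref{lem:fj},
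\begin{align*}
\sum_{T\le t<2T}h_t(o)&\lesssim\sum_tr^{|t|}H_t(o)\lesssim\frac1T\int_{-\pi/2}^{\pi/2}\nu^{-2}F_\omega(o)\,d\omega\\
&\lesssim\frac1T\Big(\int_{-\pi/2}^{\pi/2}\nu^{-13/4}d\omega\Big)^{1/2}\Big(\int_{-\pi/2}^{\pi/2}\nu^{-3/4}\EE(F_\omega)\,d\omega\Big)^{1/2}\lesssim T^{1/4}\NN(H)^{1/2}.
\end{align*}
Proposition \ref{prop:energy} and Theorem \ref{thm:spread} bound the last expression by a constant times $T^{(2-d)/4}$. This is summable over powers of two, and $\PP(X_t=o)\le(1+\Lambda)D_0(o)h_t(o)$.
\end{proof}

\subsection{Recurrence}

In this subsection $G$ is vertex-transitive, simple random walk on $G$ is recurrent, and $d\in\{1,2\}$ is as in Fact \ref{fact}. The schedule is non-increasing, with $1\le c_t\le K$ and $c_t\ge c_0/2$. Implicit constants depend only on $G$ and $K$.

We may assume that $G$ is bipartite. Otherwise, lift the schedule to the bipartite double cover. This cover is connected, vertex-transitive and quasi-isometric to $G$, and its walk projects to the walk on $G$.

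We compare $X$ with the \emph{reversed walk} $Y$. It starts at some time $t$ and runs backwards, with
\[
\PP(Y_n=x\mid Y_{n+1}=y)=c_n(x,y)/D_n(y).
\]
Write $q_{n,t}(x,y)=\PP(Y_n=x\mid Y_t=y)$. Consider a path $x_n,\dots,x_t$ with $n<t$. Its probability under $Y$ started at $x_t$, divided by its probability under $X$ started at $x_n$, is
\begin{equation}\label{eq:reverse}
\prod_{k=n}^{t-1}\frac{D_k(x_k)}{D_k(x_{k+1})}=\frac{D_n(x_n)}{D_{t-1}(x_t)}\prod_{k=n+1}^{t-1}\frac{D_k(x_k)}{D_{k-1}(x_k)}\le K .
\end{equation}
The reversed walk sees non-decreasing weights, which we continue by $c_0$ once it reaches time $0$. Thus both walks follow $1$-admissible schedules, from any starting time. By Theorem \ref{thm:spread}, there are $C_0,\theta>0$ such that the following holds. If $p_k$ is the law of either walk $k$ steps after it starts at a vertex $x'$, then
\begin{equation}\label{eq:both}
\sum_{T\le k<8T}\sum_xe^{2\theta\rho(x',x)/\sqrt T}p_k(x)^2\le C_0T^{1-d/2}\qquad(T\ge1).
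\end{equation}

\begin{lem}\label{lem:return}
For all $o\in V$ and $0\le n\le t$, we have $q_{n,t}(o,o)\lesssim(t-n+1)^{-d/2}$.
\end{lem}

\begin{proof}
We may assume that $j=\lfloor(t-n)/3\rfloor\ge1$. If $j\le k-n<2j$, then $j\le t-k<8j$. For each such $k$, (\ref{eq:reverse}) gives
\[
q_{n,t}(o,o)=\sum_xq_{n,k}(o,x)q_{k,t}(x,o)\le K\sum_x\PP(X_k=x\mid X_n=o)\,q_{k,t}(x,o).
\]
Average over these $j$ values of $k$, and apply Cauchy-Schwarz and (\ref{eq:both}) to the two factors.
\end{proof}

\begin{thm}\label{thm:recurrent}
Under the assumptions of this subsection, the walk is recurrent.
\end{thm}

\begin{proof}
Suppose not. Then there are a vertex $o$ and a time $s$ such that $\tau_o=\inf\{t\ge s:X_t=o\}$ is infinite with probability $\mu>0$. We will find $c>0$ such that
\begin{equation}\label{eq:goal}
\PP(T\le\tau_o<4T)\ge\frac{c}{\log T}
\end{equation}
for all large powers $T$ of $4$. These events are disjoint and the right side is not summable, so this is a contradiction.

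Write $|x|=\rho(o,x)$ and $N=T^{d/2}$. Let $V_n$ be the side of the bipartition that contains $X_n$. We choose constants $A$, $\delta$ and $\lambda$ in this order, independently of $T$, and then take $T$ large. In particular, $T\ge s$ and $\sqrt T\ge|x_0|$. Put $R=A\sqrt T$ and $B=B(o,R)$, and for $n\ge T$ define
\[
f_n(x)=\PP(X_n=x,\ \tau_o\ge T)/D_n(x).
\]
This function satisfies (\ref{eq:forward}), and $\sum_xD_n(x)f_n(x)\ge\mu$. Since $D_{n+1}\le D_n$,
\begin{equation}\label{eq:super}
f_{n+1}(y)\ge\sum_x\frac{c_n(x,y)}{D_n(y)}f_n(x).
\end{equation}

\emph{Step 1: the density is large on a positive fraction of $B$.} Let $C_1=10e^{2\theta}C_0$. Call $n\in[T,2T)$ \emph{good} if
\[
\sum_xe^{2\theta|x|/\sqrt T}\,\PP(X_n=x)^2\le C_1/N .
\]
By (\ref{eq:both}), at least $9T/10$ times are good. The volume bound in Fact \ref{fact} shows that
\[
\epsilon(A)=\sup_{T\ge1}\Big(\frac{C_1}{N}\sum_{|x|>A\sqrt T}e^{-2\theta|x|/\sqrt T}\Big)^{1/2}
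\]
tends to $0$ as $A\to\infty$. Fix $A\ge1$ with $\epsilon(A)\le\min(\mu/4,1/10)$. By Cauchy-Schwarz, $\PP(X_n\notin B)\le\mu/4$ for good $n$.

Let $\Gamma_n=\{x\in B:f_n(x)\ge\delta/N\}$. As $|B|\lesssim A^dN$, a small enough $\delta\in(0,1)$ ensures that $\sum_{x\in B\setminus\Gamma_n}D_n(x)f_n(x)\le\mu/4$. For good $n$ it follows that $\PP(X_n\in\Gamma_n)\ge\mu/2$. Cauchy-Schwarz then gives $|\Gamma_n|\ge\mu^2N/(4C_1)$. After decreasing $\delta$ if necessary,
\begin{equation}\label{eq:dense}
|\Gamma_n|\ge\delta N\qquad\text{for every good }n .
\end{equation}

\emph{Step 2: the density is rarely very small in $B$.} For $\lambda\ge1$ and $x\in V_n$, define
\[
v_n(x)=-\log\min\big(1,\ Nf_n(x)+e^{-\lambda}\big)\in[0,\lambda].
\]
By concavity of the minimum, $e^{-v_n}$ also satisfies (\ref{eq:super}). For $y\in V_{n+1}$, let $\bar v$ be the average of $v_n$ over the neighbors of $y$, with weights $c_n(x,y)/D_n(y)$. Let $\osc_n(y)$ be the difference between the largest and smallest of these values, and put
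\[
\Delta_n(y)=\bar v-v_{n+1}(y),\qquad k_n(y)=\min(\osc_n(y),1).
\]
Then
\begin{equation}\label{eq:jensen}
\Delta_n(y)\ge\log\sum_x\frac{c_n(x,y)}{D_n(y)}e^{\bar v-v_n(x)}\gtrsim k_n(y)^2 .
\end{equation}
Indeed, the exponents have weighted mean zero, and one of them has absolute value at least $\osc_n(y)/2$. The weights are $\gtrsim1$, and $e^\xi-1-\xi\gtrsim\min(\xi^2,1)$ for real $\xi$. We also record that $\osc_n\le k_n+\lambda k_n^2$.

Let $\phi(x)=e^{-|x|/R}$ and $\phi(x,y)=(\phi(x)+\phi(y))/2$. Consider the potential
\[
\Phi_n=\sum_{x\in V_n}\sum_yc_n(x,y)\phi(x,y)v_n(x),\qquad 0\le\Phi_n\lesssim\lambda R^d .
\]
On an edge with $x\in V_n$, we have $|\phi(x,y)-\phi(y)|\lesssim\phi(y)/R$ and $|v_{n+1}(y)-v_n(x)|\le\Delta_n(y)+\osc_n(y)$. Since $c_{n+1}\le c_n$ and $v_{n+1}\ge0$,
\begin{align*}
\Phi_{n+1}-\Phi_n&\le\sum_{y\in V_{n+1}}\sum_xc_n(x,y)\phi(x,y)\big(v_{n+1}(y)-v_n(x)\big)\\
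&\le\sum_{y\in V_{n+1}}D_n(y)\phi(y)\Big[-\Delta_n(y)+\frac CR\big(\Delta_n(y)+k_n(y)+\lambda k_n(y)^2\big)\Big].
\end{align*}
When $T$ is large in terms of $\lambda$, (\ref{eq:jensen}) bounds the bracket by $-c'k_n(y)^2+C'/R^2$. Here $c',C'>0$ depend only on $G$ and $K$. Sum over $n\in[T,2T)$, using $\sum_y\phi(y)\lesssim R^d$ and $T\le R^2$. With $B'=B(o,C_PR)$, we obtain
\[
\sum_{T\le n<2T}\ \sum_{y\in B'\cap V_{n+1}}k_n(y)^2\lesssim\lambda R^d .
\]
By Cauchy-Schwarz, for $T\ge\lambda^3$,
\begin{equation}\label{eq:osc}
\sum_{T\le n<2T}\ \sum_{y\in B'\cap V_{n+1}}\osc_n(y)\lesssim R^d\sqrt{\lambda T}+\lambda^2R^d\lesssim R^d\sqrt{\lambda T}.
\end{equation}

Let $\Omega_n=\{x\in B\cap V_n:f_n(x)<e^{-\lambda}/N\}$. We have $v_n\ge\lambda-\log2$ on $\Omega_n$, and $v_n\le\log(1/\delta)$ on $\Gamma_n$. For large $\lambda$, these bounds differ by at least $\lambda/2$. Extend $v_n$ to $V_{n+1}$ by giving each vertex the value at one of its neighbors. Then (\ref{eq:poincare}) gives
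\[
\frac\lambda2\,|\Gamma_n|\,|\Omega_n|\lesssim R^{d+1}\sum_{y\in B'\cap V_{n+1}}\osc_n(y).
\]
Combining this with (\ref{eq:dense}) and (\ref{eq:osc}),
\begin{equation}\label{eq:small}
\sum_{n\text{ good}}|\Omega_n|\lesssim\frac{A^{2d+1}}{\delta\sqrt\lambda}\,TN .
\end{equation}

\emph{Step 3: the walk hits $o$.} Let $\mathcal{T}$ be the set of the $T/2$ times $t\in[3T,4T)$ with $o\in V_t$. For $t\in\mathcal{T}$, start the reversed walk at $Y_t=o$, so that $Y_n\in V_n$. By (\ref{eq:both}) and Cauchy-Schwarz,
\[
\sum_{T\le n<2T}\PP(Y_n\notin B)\le\epsilon(A)T\le\frac T{10},\qquad
\sum_{n\text{ good}}\PP(Y_n\in\Omega_n)\le\Big(\frac{C_0T}{N}\sum_{n\text{ good}}|\Omega_n|\Big)^{1/2}.
\]
Using (\ref{eq:small}), fix $\lambda$ so large that the last expression is at most $T/10$. Then the expected number of $n\in[T,2T)$ with $f_n(Y_n)\ge e^{-\lambda}/N$ is at least $T/2$. Summing over $t\in\mathcal{T}$ and averaging over $n$, we find a single $n\in[T,2T)$ with
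\begin{equation}\label{eq:lower}
\sum_{t\in\mathcal{T}}\sum_xf_n(x)q_{n,t}(x,o)\ge\frac{e^{-\lambda}T}{4N}.
\end{equation}

Let $\tau'=\inf\{k\ge n:X_k=o\}$. Split each path counted by $q_{n,t}(x,o)$ at the smallest time $k\ge n$ at which it is at $o$. Applying (\ref{eq:reverse}) to the part between $n$ and $k$ gives
\[
q_{n,t}(x,o)\le K\sum_{k=n}^t\PP(\tau'=k\mid X_n=x)\,q_{k,t}(o,o).
\]
By Lemma \ref{lem:return}, $\sum_{k\le t<4T}q_{k,t}(o,o)\lesssim(T/N)\log T$ for both $d=1$ and $d=2$. Also $f_n(x)\le\PP(X_n=x,\tau_o\ge T)$. By the Markov property, the left side of (\ref{eq:lower}) is therefore
\[
\lesssim\frac TN\log T\cdot\PP(\tau_o\ge T,\ \tau'<4T)\le\frac TN\log T\cdot\PP(T\le\tau_o<4T).
\]
This proves (\ref{eq:goal}).
\end{proof}

Putting the two theorems together gives the main result.

\begin{corollary}\label{cor:main}
Let $G$ be an infinite, connected, locally finite vertex-transitive graph. Let $(c_t)$ be a non-increasing schedule with values between two positive constants and with $c_t\ge c_0/2$ for all $t$. Then the walk is recurrent if simple random walk on $G$ is recurrent, and transient otherwise. In particular, for every monotone schedule on $\Z^d$ with values in $[1,2]$, the walk is recurrent if $d\le2$ and transient if $d\ge3$.
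\end{corollary}

\begin{proof}
Rescale so that the weights are at least $1$, and apply Fact \ref{fact} with Theorems \ref{thm:transient} and \ref{thm:recurrent}. This also covers the last sentence for non-increasing schedules. A non-decreasing schedule in $[1,2]$ is $1$-admissible, so Theorem \ref{thm:transient} applies when $d\ge3$. When $d\le2$, we use the theorem of Li and Park \cite{lipark} that a non-decreasing schedule bounded above by a recurrent network gives a recurrent walk.
\end{proof}

By conditioning, the same conclusions hold for random schedules that are chosen without reference to the walk and satisfy the hypotheses almost surely.

\section{Discussion and Open Problems}

We have shown that, on a vertex-transitive graph with weights bounded above and below, an oblivious adversary cannot change the type of a random walk by taking away up to half of each edge's weight. For monotone weights in $[1,2]$ on $\Z^2$, the adversary's power thus comes entirely from observing the walk.

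The constant $2$ arises from a single-edge inequality that ignores the geometry of the network, and we have not shown that it is optimal. It would be interesting to find the largest ratio for which Corollary \ref{cor:main} holds on $\Z^d$, and to know whether it depends on $d$.

Two further questions concern the remaining hypotheses. Theorem \ref{thm:transient} allows weights to move in both directions, while our proof of recurrence uses monotonicity. Is the walk on $\Z^2$ recurrent for every admissible schedule with weights between two positive constants? Finally, we use Nash's inequality to keep constant-factor losses from accumulating over time scales. Our method does not decide what happens under small decreases on a network with no such regularity.

\end{document}
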